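\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Counting the bases of cyclotomic and simplicial matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Reiner used a duality between cyclotomic and simplicial matroids
to bound the number $b(n)$ of $\QQ$-bases of $\QQ(\zeta_n)$ that consist of
$n^{th}$ roots of unity. We give a new explicit upper bound and show that it
has the correct exponential rate if and only if $p_2\,n/\phi(n)\to\infty$,
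where $p_2$ is the second smallest prime factor of $n$. A correction at the
small primes gives the rate to any prescribed accuracy, uniformly for all $n$.
In addition, we find the exponential rate of the unweighted number of Kalai's
hypertrees in every dimension. In dimension two, the number of hypertrees on
$N$ vertices is $((0.8414\ldots+o(1))N)^{\binom{N-1}{2}}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a primitive $n^{th}$ root of unity, $n\geq2$. Our subject is
the number $b(n)$ of subsets of $Z_n=\{1,\zeta,\ldots,\zeta^{n-1}\}$ that are
bases of $\QQ(\zeta)$ over $\QQ$. These are the bases of the
{\it cyclotomic matroid} $\mu_n$, which has rank $\phi(n)$. We follow
\cite{Oxley} for matroid terminology.

Write $n=p_1^{m_1}\cdots p_r^{m_r}$ with primes $p_1<\cdots<p_r$, and put
$p_i=\infty$ for $i>r$. Let $\Delta_{p_1,\ldots,p_r}$ be the simplicial join
of discrete sets of sizes $p_1,\ldots,p_r$. Its {\it simplicial matroid} is
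the matroid of the columns of its top boundary map over $\QQ$. The main
theorem of Martin and Reiner \cite{MR} says that $\mu_n$ is dual to the direct
sum of $n/(p_1\cdots p_r)$ copies of this matroid. Using work of Bolker
\cite{Bolker} and Adin \cite{Adin}, they deduced that
\begin{equation}\label{MR-bound}
b(n)\ \leq\ A(n):=\prod_{i=1}^r p_i^{\phi(n)/(p_i-1)},
\end{equation}
with equality exactly when at most two of the $p_i$ are odd. The duality was
later refined over $\ZZ$ by Musiker and Reiner \cite{MuR}; see also
\cite{Meshulam}. We sharpen its enumerative consequence \eqref{MR-bound}
to an asymptotic formula.

The scale of the problem is set by the smaller of the two dual ranks,
$$R=R(n):=\min\{\phi(n),\,n-\phi(n)\}.$$
Elementary counting places $b(n)^{1/R}$ between $n/R$ and $en/R$ (see the
proof of Lemma~\ref{repair}), and the question is where it lies. Put
$[p]_x=1+x+\cdots+x^{p-1}$ and
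$$
a_i=\frac n{p_i}\prod_{j<i}\Bigl(1-\frac1{p_j}\Bigr),\qquad
U(n)=\min_{0<x\leq1}\ x^{-\phi(n)}\prod_{i=1}^r[p_i]_x^{\,a_i}.
$$
Note that $a_1+\cdots+a_r=n-\phi(n)$.

\begin{theorem}\label{main}
For every $n\geq2$ one has $b(n)\leq U(n)$. Along any sequence of integers $n$,
$$
b(n)^{1/R(n)}\sim U(n)^{1/R(n)}
\quad\text{if and only if}\quad
p_2\cdot\frac{n}{\phi(n)}\longrightarrow\infty .
$$
\end{theorem}

\noindent
The number of prime factors and their relative sizes are unrestricted. For
comparison with \eqref{MR-bound} we record two special cases. Let
$$c_r=\inf_{t>0}\ e^{t/r}\,\frac{1-e^{-t}}{t},$$
so that $c_1=c_2=1$, $c_3=0.8414\ldots$ and $c_4=0.664\ldots$.

\begin{corollary}\label{examples}
{\rm(a)} If $\phi(n)/n\to0$, then
$b(n)=\bigl((e+o(1))\,n/\phi(n)\bigr)^{\phi(n)}$.

{\rm(b)} If $r$ is fixed, $p_1\to\infty$ and $p_r/p_1\to1$, then
$b(n)=\bigl((c_r+o(1))\,p_1\bigr)^{n-\phi(n)}$.
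\end{corollary}

In case (b), the bound \eqref{MR-bound} has $1$ in place of $c_r$. When $n$ is
the product of the primes up to $y$, part (a) and Mertens' theorems show that
$b(n)^{1/\phi(n)}$ has order $\log y$, while $A(n)^{1/\phi(n)}$ has order $y$.
For individual $n$, such as $n=6$, the bound $A(n)$ can be smaller than $U(n)$.

Where $U(n)$ is not sharp, the small primes are responsible, and one can
correct for them. Let
$$Q_m(x)=\sum_{\text{independent }I\subseteq Z_m}x^{|I|}(1-x)^{m-|I|},$$
so that $Q_1=1$ and $Q_p=1-x^p$. Given an integer $P\geq1$, let $m$ be the
product of those $p_i$ that are at most $P$, and put
\begin{equation}\label{UP}
U_P(n)=\inf_{0<x<1}\
\frac{Q_m(x)^{n/m}\prod_{i\leq r,\ p_i>P}(1-x^{p_i})^{a_i}}
{x^{\phi(n)}(1-x)^{n-\phi(n)}}.
\end{equation}
For each $P$ only finitely many polynomials $Q_m$ occur, and $U_P(n)=U(n)$
when $P<p_2$. The next result has no hypothesis on $n$.

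\begin{theorem}\label{uniform}
There are numbers $\eps_P$, tending to $0$ as $P\to\infty$, such that for all
$n\geq2$ and $P\geq1$,
$$e^{-\eps_PR(n)}\,U_P(n)\ \leq\ b(n)\ \leq\ U_P(n)\ \leq\ U(n).$$
One also has the explicit estimate $b(n)\geq(eP)^{-2\phi(n)/P}\,U_P(n)$.
\end{theorem}

The method applies to the full simplex as well. A {\it $d$-hypertree} on $N$
vertices is a basis of the simplicial matroid of the complete $d$-dimensional
complex. Kalai \cite{Kalai} counted hypertrees weighted by the squared order
of their torsion, and bounded their unweighted number. Linial and Peled
\cite{LP} improved both of his bounds. For $d=2$ they obtained a lower bound
of about $(0.751N)^{\binom{N-1}2}$, and an upper bound with an unspecified
constant below $e/3=0.906\ldots$. More recently, M\'esz\'aros and Peled
\cite{MP} found the entropy of the torsion-weighted measure. We close the gap
in the unweighted problem.

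\begin{theorem}\label{hypertrees}
For fixed $d\geq2$, the number of $d$-hypertrees on $N$ vertices is
$$\bigl((c_{d+1}+o(1))\,N\bigr)^{\binom{N-1}{d}}.$$
\end{theorem}

Section~\ref{proofs} proves Theorems~\ref{main} and~\ref{uniform}. The argument
uses both sides of the duality: the smallest primes are treated simplicially,
and the others inside the cyclotomic field. It rests on a random construction
that is carried out in Section~\ref{construction}.
Section~\ref{simplex} deduces Theorem~\ref{hypertrees}.

\section{Proof of Theorems~\ref{main} and~\ref{uniform}}\label{proofs}

Logarithms are natural, and $H$ denotes Shannon entropy. In a matroid of rank
$\rho$, a set $X$ has {\it nullity} $|X|-\rank X$ and {\it corank}
$\rho-\rank X$. The nullity of $X$ equals the corank of its complement in the
dual matroid.

Replacing $n$ by $p_1\cdots p_r$ divides each of $\log b$, $\log U$,
$\log U_P$, $\phi$ and $R$ by $n/(p_1\cdots p_r)$. So we assume from now on
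that $n$ is square-free. As in \cite{MR}, we identify both $Z_n$ and the set
of facets of $\Delta_{p_1,\ldots,p_r}$ with the box
$\prod_i\{0,\ldots,p_i-1\}$. Up to sign, the rows of the top boundary matrix
$\partial_n$ are the indicator vectors of the axis-parallel lines of the box.
The group $\Gamma_n=\prod_i\mathfrak S_{p_i}$ acts transitively on both matroids.

We begin with two general lemmas. The first gives all of our upper bounds.

\begin{lemma}\label{one-row}
Let the matrix $\partial'$ be obtained from $\partial$ by appending a row with
$d$ nonzero entries. Form a set $S$ of columns by omitting each column
independently with probability $x$. Then
$$\Pr(\partial'|_S\text{ has independent rows})\leq
(1-x^d)\Pr(\partial|_S\text{ has independent rows}).$$
\end{lemma}

\begin{proof}
Expand a nonzero maximal minor of $\partial'|_S$ along the new row. This gives
a column $f\in S$ in the support of that row such that
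$\partial|_{S\setminus f}$ has independent rows. So the increasing events
``$S$ meets the support'' and ``$\partial|_S$ has independent rows'' are
witnessed by disjoint subsets of $S$. By the van den Berg--Kesten inequality
\cite{BK}, the probability of this is at most the product of their
probabilities.
\end{proof}

The second lemma turns approximate bases into bases. Its count of extensions
is like the one in \cite[\S3]{LP}.

\begin{lemma}\label{repair}
Consider a matroid of rank $\rho\geq1$ on $N$ elements, with $b$ bases and a
transitive automorphism group. Let $X$ be a random subset whose expected
nullity and expected corank are at most $\eps\rho$, where $0<\eps\leq1$. Then
$$\log b\geq H(X)-(\EE|X|-\rho)\log(N/\rho)-2\eps\rho\log(e/\eps).$$
\end{lemma}

\begin{proof}
A uniformly random basis contains each element with probability $\rho/N$, and
has at least $j$ elements outside any flat of corank $j$. Hence such a flat
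omits at least $jN/\rho$ elements. Adding one element at a time and dividing
by $j!$, we see that an independent set of corank $j$ lies in at least
$(N/\rho)^j$ bases.

Let $a$ and $c$ be the expected nullity and corank of $X$. Choose a maximal
independent set $I\subseteq X$ by a fixed rule, and extend it to a uniformly
random basis $B=I\sqcup J$. Then $H(X,J)\geq H(X)+c\log(N/\rho)$. On the other
hand, $(X,J)$ is determined by $B$, the subset $J\subseteq B$, and
$X\setminus I$. A random subset of an $N$-set with mean size $a$ has entropy
at most $a\log(eN/a)$, so
$$H(X,J)\leq\log b+c\log(e\rho/c)+a\log(e\rho/a)+a\log(N/\rho).$$
Now use $a-c=\EE|X|-\rho$ and the fact that $x\log(e/x)$ increases on $[0,1]$.
\end{proof}

The next lemma says that large primes create almost no linear dependence
beyond what dimension forces. The recursion is in the spirit of Elias's
iterated product codes \cite{Elias}, and the device of replacing a subspace
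by its projection is familiar from \cite{LZ}.

\begin{lemma}\label{large-primes}
Let $m=p_1\cdots p_k$, and suppose that $p_i>P$ for $i>k$, where $P\geq1$ is
an integer. Let $T_0\subseteq Z_m$ be a random set with $\Gamma_m$-invariant
law. Form $T\subseteq Z_n$ by placing an independent copy of $T_0$ in each of
the $n/m$ cosets of $Z_m$. Then
$$\EE\rank T\geq
\min\Bigl\{\phi(n),\ \frac nm\,\EE\rank T_0\Bigr\}-\frac{\phi(n)}P,$$
the ranks being taken in $\mu_n$ and $\mu_m$.
\end{lemma}

\begin{proof}
We first adjoin one prime $p$. Let $K_p=\RR^p/\RR(1,\ldots,1)$. The matroid
$\mu_m$ is represented by the products of coordinate vectors in
$K=\bigotimes_{i\leq k}K_{p_i}$, an absolutely irreducible orthogonal
representation of $\Gamma_m$. Let $W\subseteq K$ be the span of $T_0$, let
$\Pi_W$ be the orthogonal projection onto it, and put
$\rho=\EE\dim W/\dim K$. Schur's lemma gives $\EE\,\Pi_W=\rho\cdot{\rm id}$.
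Thus for every fixed subspace $W'$,
$$\EE\dim(W'\cap W)\leq\EE\,{\rm tr}(\Pi_{W'}\Pi_W)=\rho\dim W'.$$
For independent copies $W_1,\ldots,W_p$ of $W$, it follows that
$\EE\dim\bigcap_jW_j\leq\rho^p\dim K$. The $p$ copies of $T_0$ span the image
of the natural map $\bigoplus_jW_j\to K\otimes K_p$, whose kernel is the
diagonal copy of $\bigcap_jW_j$. Their expected rank, divided by $\phi(mp)$,
is therefore at least
$$\psi_p(\rho):=\frac{p\rho-\rho^p}{p-1}.$$
The function $\psi_p$ increases on $[0,1]$. The new random set has
$\Gamma_{mp}$-invariant law, so we may iterate.

For $k\leq i\leq r$, let $\rho_i$ be the normalized expected rank in
$\mu_{p_1\cdots p_i}$. Put $\alpha_i=\prod_{i<j\leq r}(1-1/p_j)$ and
$\gamma_i=\min\{1,\rho_i/\alpha_i\}$. From
$\rho_i\geq\psi_{p_i}(\gamma_{i-1}\alpha_{i-1})$ we get
$$\gamma_{i-1}-\gamma_i\leq\frac{\alpha_{i-1}^{p_i-1}}{p_i}
\leq\alpha_{i-1}^{p_i-2}(\alpha_i-\alpha_{i-1})
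\leq\int_{\alpha_{i-1}}^{\alpha_i}x^{P-1}\,dx.$$
Summing gives $\gamma_r\geq\gamma_k-1/P$. Multiply by $\phi(n)$.
\end{proof}

When $\phi(n)/n$ is near $1$, the error $\phi(n)/P$ is small compared with $R$
only if $P$ is much larger than $n/R$. This leaves boundedly many primes of
order $n/R$, which need a different argument.

Consider a $\{0,\pm1\}$-matrix with row set $V$, column set $E$, and no zero
row. Write $v\in f$ if the entry in row $v$ and column $f$ is nonzero, and let
the {\it degree} $d_v$ be the number of such $f$. We call it a
{\it $(d_1,\ldots,d_k)$-matrix} if every column contains exactly $k$ rows,
with degrees $d_1,\ldots,d_k$ in some order, and two rows lie in at most one
common column. For instance, $\partial_n$ is a $(p_1,\ldots,p_r)$-matrix. Put
$\kappa(t)=t/(e^t-1)$.

\begin{proposition}\label{key}
Fix $k\geq0$ and $t_1,\ldots,t_k>0$. Write $\kappa_i=\kappa(t_i)$, and assume
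\begin{equation}\label{hyp}
\sum_{i=1}^k\frac{1-\kappa_i}{t_i}\leq1.
\end{equation}
Consider a sequence of $(d_1,\ldots,d_k)$-matrices and positive numbers
$\theta\to0$ with $\theta d_i\to t_i$, and put $M=\theta|E|$. Then there are
random sets $S\subseteq E$ with
\begin{align}
\EE|S|&=M\Bigl(1+\sum_i\frac{\kappa_i}{t_i}+o(1)\Bigr),\label{size}\\
\EE\rank S&=|V|-o(M),\label{rank}\\
H(S)&\geq\EE|S|\log\frac1\theta+
M\Bigl(1+\sum_i\frac{\log(1-e^{-t_i})}{t_i}-o(1)\Bigr).\label{entropy}
\end{align}
\end{proposition}

\noindent
The proof is given in Section~\ref{construction}.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{uniform}]
Abbreviate $\phi=\phi(n)$.

\smallskip\noindent{\it The upper bounds.}
For each $i$, select the $a_i$ lines in direction $i$ whose first $i-1$
coordinates are nonzero. The lexicographically least point of such a line has
its first zero in position $i$, so it determines the line. The selected rows
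of $\partial_n$ are therefore independent. There are $n-\phi$ of them, so they
form a basis of the row space. By duality, $Z_n\setminus S$ is independent in
$\mu_n$ exactly when these rows stay independent on $S$.

If $m=p_1\cdots p_k$, the selected lines with $i\leq k$ form $n/m$ disjoint
copies of the corresponding system for $m$. Repeated use of
Lemma~\ref{one-row} gives
$$b(n)\,x^{\phi}(1-x)^{n-\phi}\leq Q_n(x)
\leq Q_m(x)^{n/m}\prod_{i=k+1}^r(1-x^{p_i})^{a_i}
\leq\prod_{i=1}^r(1-x^{p_i})^{a_i}.$$
Hence $b(n)\leq U_P(n)\leq U(n)$.

\smallskip\noindent{\it The explicit lower bound.}
Let $m$ be as in \eqref{UP}, and let $I_m(z)=\sum_Iz^{|I|}$, summed over the
independent sets of $\mu_m$. Dropping the product from \eqref{UP} and putting
$z=x/(1-x)$ shows that
$$U_P(n)\leq\widetilde U_P(n):=\inf_{z>0}z^{-\phi}I_m(z)^{n/m}.$$
We claim that
\begin{equation}\label{explicit}
b(n)\geq(eP)^{-2\phi/P}\,\widetilde U_P(n).
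\end{equation}
If $m=n$, then $\widetilde U_P(n)=b(n)$. Otherwise $0<\phi m/n<\phi(m)$. We can
then choose $z$ so that the random independent set $T_0$ with law
$z^{|I|}/I_m(z)$ has mean size $\phi m/n$. The set $T$ of
Lemma~\ref{large-primes} has $\EE|T|=\phi$, so its expected nullity and corank
are equal, and they are at most $\phi/P$. Also
$$H(T)=\frac nm\log I_m(z)-\phi\log z\geq\log\widetilde U_P(n).$$
Lemma~\ref{repair} now gives \eqref{explicit}.

\smallskip
To prove the ``if'' part of Theorem~\ref{main}, we may pass to a subsequence
on which $\phi/n$ converges. There are three cases.

\smallskip\noindent{\it The limit lies in $(0,1)$.}
Here $p_2\to\infty$ and $\phi=O(R)$. For each fixed $P$ we eventually have
$U_P(n)=U(n)$, so the result follows from \eqref{explicit}.

\smallskip\noindent{\it The limit is $0$.}
Taking $P=1$ and $x=\phi/n$ in \eqref{UP} gives $U(n)\leq(en/\phi)^\phi$. For
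fixed $P$ the number $m$ is bounded, and $I_m(z)\geq1+mz$. Thus eventually
$$\widetilde U_P(n)\geq\binom{n/m}{\phi}m^\phi\geq\frac{(n-m\phi)^\phi}{\phi!}
=\bigl((e+o(1))\,n/\phi\bigr)^\phi.$$
Apply \eqref{explicit} and let $P\to\infty$. This also proves
Corollary~\ref{examples}(a).

\smallskip\noindent{\it The limit is $1$.}
Now $R=n-\phi$ and $\sigma:=R/n\to0$. Pass to a subsequence on which
$1/(\sigma p_i)\to\lambda_i$ for every $i$. Then $a_i/R\to\lambda_i$ (with
$a_i=0$ for $i>r$), so $\sum_i\lambda_i\leq1$. Fix $0<\eps<1/3$. Let $k\geq0$
be the number of $i$ with $\lambda_i>\eps$, and put $m=p_1\cdots p_k$. By
continuity there is $y\in(0,2)$ with
$$y+\sum_{i\leq k}\lambda_i\,\kappa(y/\lambda_i)=1+\eps.$$
Put $t_i=y/\lambda_i$ and $\theta=y\sigma$. Then $\theta p_i\to t_i$, and
\eqref{hyp} holds because $\sum_i\lambda_i\leq1+\eps$. Let
$$\Phi=y-\log y+\sum_{i\leq k}\lambda_i\log(1-e^{-t_i}).$$
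Taking $P=1$ and $x=1-\theta$ in \eqref{UP}, and dropping the factors with
$i>k$, gives
\begin{equation}\label{U-upper}
R^{-1}\log U(n)\leq\log(1/\sigma)+\Phi+o(1).
\end{equation}

Apply Proposition~\ref{key} to $\partial_m$ to obtain $S_0\subseteq Z_m$. (For
$k=0$ this matrix has one column and no rows.) Acting by a uniformly random
element of $\Gamma_m$ does not decrease entropy, so we may assume that the law
of $S_0$ is invariant. Let $S\subseteq Z_n$ consist of $n/m$ independent copies
of $S_0$. Since $(n/m)M=yR$,
$$\EE|S|=(1+\eps+o(1))R,\qquad
H(S)\geq\EE|S|\log(1/\theta)+(\Phi+\log y-o(1))R.$$
By \eqref{rank} and duality, $T_0=Z_m\setminus S_0$ has expected nullity $o(M)$
in $\mu_m$. Hence $(n/m)\,\EE\rank T_0=\phi-(\eps+o(1))R$. If $k<r$, apply
Lemma~\ref{large-primes} with $P=p_{k+1}-1$, for which
$\phi/P\leq(\eps+o(1))R$. Whether or not $k<r$, we find that $Z_n\setminus S$
eventually has expected corank at most $3\eps R$ in $\mu_n$.

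By duality again, $S$ has expected nullity at most $3\eps R$ in the simplicial
matroid. Its expected corank is smaller still, because $\EE|S|>R$.
Lemma~\ref{repair} yields
$$R^{-1}\log b(n)\geq\log(1/\sigma)+\Phi-\eps\log y
-6\eps\log\frac e{3\eps}-o(1).$$
Compare with \eqref{U-upper}, use $y<2$, and let $\eps\to0$.

\smallskip\noindent{\it Uniformity.}
Let $\eps>0$. By the last case there is $\delta\in(0,1)$ such that
$b(n)\geq e^{-\eps R}U(n)\geq e^{-\eps R}U_P(n)$ whenever $\phi/n>1-\delta$.
All other $n$ have $\phi\leq R/\delta$. For these, \eqref{explicit} gives
$b(n)\geq e^{-\eps R}U_P(n)$ once $P$ is large in terms of $\eps$. This
completes the proof of Theorem~\ref{uniform}.

\smallskip\noindent{\it The converse.}
If $p_2n/\phi$ does not tend to infinity, pass to a subsequence with $p_1,p_2$
fixed and $n/\phi\leq C$. Let $m=p_1p_2$. By duality, $Q_m(x)$ is the
probability that the complete bipartite graph $K_{p_1,p_2}$ stays connected
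when each edge is deleted with probability $x$. Thus
$Q_m(x)=(1-x)^{p_1+p_2-1}h(x)$, where $h(x)=x^{\phi(m)}T(1,1/x)$ and $T$ is the
Tutte polynomial of this graph.

Take a vertex of degree $p_2$ as sink. By Merino's theorem \cite{Merino},
$h(x)$ is the sum of $x^{\sum_v(\deg v-1-c_v)}$ over the critical
configurations $c$ of the chip-firing game. These are certain integer vectors,
indexed by the non-sink vertices, with $0\leq c_v<\deg v$. So $h$ is
coefficientwise at most $\bar h(x)=[p_1]_x^{p_2}[p_2]_x^{p_1-1}$. Since
$\deg h\leq\phi(m)<\deg\bar h$, there is $\eta>0$ with $h/\bar h\leq1-\eta$ on
$[2^{-C},1]$.

A point $x$ attaining the minimum $U(n)$ lies in that interval, because
$x^{-\phi}\leq U(n)\leq2^n$. Evaluating \eqref{UP} at this point (by continuity
if $x=1$) gives
$$b(n)\leq U_{p_2}(n)\leq(1-\eta)^{n/m}U(n).$$
As $R\leq n$, the ratio $(b(n)/U(n))^{1/R}$ stays away from $1$.
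\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}(b)]
Put $x=e^{-t/p_1}$ in the function minimized in $U(n)$, take logarithms,
divide by $R$, and subtract $\log p_1$. The result is convex in $t\geq0$. It
converges locally uniformly to $t/r+\log((1-e^{-t})/t)$, which tends to
infinity with $t$. Hence the minima converge to $\log c_r$.
\end{proof}

\begin{remark}
Bolker \cite{Bolker} considered $\Delta_{n_1,\ldots,n_r}$ for arbitrary
integers $n_1\leq\cdots\leq n_r$. The dual of its simplicial matroid is
represented in $\bigotimes_iK_{n_i}$. Read $n_i$, $\prod n_i$ and
$\prod(n_i-1)$ for $p_i$, $n$ and $\phi(n)$. The proof then shows that
$b\leq U$ always, and that $b^{1/R}\sim U^{1/R}$ as $n_1\to\infty$, uniformly
in $r$. (When $\phi/n$ stays away from $1$, use \eqref{explicit} with
$P=n_1-1$.)
\end{remark}

\begin{remark}
By \cite{Adin} and \cite{MuR}, the ratio $A(n)/b(n)$ is the average of
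$[\ZZ[\zeta]:\ZZ B]^2$ over the bases $B$ of $\mu_n$. So our results also give
the growth of this mean square index. In Corollary~\ref{examples}(b) it is
$(1/c_r+o(1))^{n-\phi(n)}$.
\end{remark}

\section{The case of boundedly many large factors}\label{construction}

Here we prove Proposition~\ref{key}. It says, roughly, that iterating
Lemma~\ref{one-row} loses nothing on the exponential scale. For complete
graphs this goes back to Stepanov's formula \cite{Stepanov} for the
probability that a sparse random graph is connected.

The set $S$ will have two parts. The first is a core in which almost no row
has degree one, as in the study of random XORSAT \cite{PS}. We build it by a
random greedy packing, analyzed by Spencer's branching process method
\cite{Spencer}. We bound its rank by the recursion of Bordenave, Lelarge and
Salez \cite{BLS}, in the form used by Linial and Peled \cite{LP}. For the
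second part, each row missed by the core picks one column, as in the $1$-out
complexes of \cite{LP}.

If $k\leq1$, the rows have disjoint supports. Include each column independently
with probability $\theta$, and condition on meeting every row. Then
\eqref{size}--\eqref{entropy} follow by direct calculation. So assume $k\geq2$.

A row $v$ has {\it type} $i$ if $d_v=d_i$, and we then write $t_v=t_i$. This
value is well defined far enough along the sequence. Counting incidences
gives, for any fixed function $\chi$,
\begin{equation}\label{rows}
\sum_{v\in V}\chi(t_v)=M\Bigl(\sum_i\frac{\chi(t_i)}{t_i}+o(1)\Bigr).
\end{equation}
In particular $|V|=O(M)$.

Give each row $v$ an independent number $D_v$ of {\it stubs}, where for type
$i$ the probability generating function of $D_v$ is
$$G_i(z)=\frac{e^{t_iz}-1-t_iz+t_i}{e^{t_i}-1}.$$
Thus $\EE D_v=t_i$, $\Pr(D_v=0)=\kappa_i$, and $D_v\neq1$. A {\it lift} of a
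column is a choice of one stub at each of its rows. Give each lift an
independent exponential clock of rate $1/L$, where $L=t_1\cdots t_k/\theta$.

Fix a time $\tau>0$. A lift whose clock rings by time $\tau$ is a
{\it candidate}. Go through the candidates in order of time, and {\it accept}
each one that shares no stub with an earlier accepted one. Let $\LL$ be the set
of accepted lifts, let $s_\ell$ be the time of $\ell\in\LL$, and let $F$ be the
set of columns of the accepted lifts.

The symbols $O$ and $o$ refer to fixed $\tau$. We write $\eps_\tau$ for any
quantity that depends only on $\tau,t_1,\ldots,t_k$ and tends to $0$ as
$\tau\to\infty$. Define
$$u(s)=(1+(k-1)s)^{-1/(k-1)},\qquad \omega=-u'=u^k,\qquad q=1-u(\tau).$$
Then $\omega\leq1$ is a probability density on $[0,\infty)$, and
$\int_0^\infty\omega\log\omega=\int_0^1k\log u\,du=-k$.

\begin{lemma}\label{local}
Consider the incidence graph of rows and accepted lifts, marked with the stub
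numbers and the times. Its ball of any fixed radius about a row of type $i$
converges in law, uniformly in the row, to that of the following tree.
\begin{itemize}
\item The number of stubs at the root has generating function $G_i$.
\item Each stub is independently used by a lift with probability $q$, at a
time with density $\omega/q$ on $[0,\tau]$.
\item This lift leads to one new row of each type $j\neq i$. The number of
further stubs at that row has generating function $G_j'/t_j$, and these stubs
continue independently in the same way.
\end{itemize}
\end{lemma}

\begin{proof}
We first treat the graph of all candidates. Given $D=(D_v)$, the probability
that $h$ specified columns, listed with multiplicity, carry distinct candidates
is at most $\prod_f(\tau L^{-1}\prod_{v\in f}D_v)$. The $D_v$ have moments of
all orders, so this bound has $L^2$-norm $O(\theta^h)$. A row lies in
$O(1/\theta)$ columns, while a column that closes a cycle is determined by two
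rows already seen. Hence a ball of fixed radius contains a cycle with
probability $O(\theta)$.

For a row $w$, consider the measure
$$\nu_w=L^{-1}\sum_{f\ni w}\Bigl(\prod_{v\in f\setminus w}D_v\Bigr)
\delta_{(D_v)_{v\in f\setminus w}},$$
with coordinates ordered by type. The summands involve disjoint sets of rows.
By the law of large numbers, $\nu_w$ converges in probability, in total
variation, to the product of the size-biased laws. The largest mass of a
summand tends to $0$ in probability. Call $w$ atypical if either error exceeds
$\eta$, where $\eta\to0$ so slowly that this has probability $o(1)$. By the path
count above and the Cauchy--Schwarz inequality, a ball of fixed radius contains
an atypical row with probability $o(1)$.

Now condition on $D$ and explore the ball. The clocks are independent, so the
Poisson approximation gives the following limit. Each stub carries a rate one
Poisson process of new candidates on $[0,\tau]$. Each new candidate leads to
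$k-1$ new rows with independent size-biased stub numbers.

The acceptance of a candidate is decided by the chains of candidates that
start from it, have decreasing times, and have consecutive members sharing a
stub. In the limit tree, the expected number of such chains of length $h$
descending from a stub is at most $(k\tau)^h/h!$. So almost surely acceptance
is decided within a finite distance, and the accepted lifts converge too.

In the tree, different stubs of a row are governed by disjoint independent
systems of candidates, and these are independent of the numbers of further
stubs. Let $\tilde u(s)$ be the probability that a stub is unused at time $s$
when the procedure is run on its descendants only. The stub is used by time $s$
exactly when it has a candidate at some time $s'\leq s$ whose other $k-1$ stubs
are unused at time $s'$ in their own subtrees. Thus
$\tilde u(s)=\exp(-\int_0^s\tilde u^{k-1})$, which gives $\tilde u=u$.
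\end{proof}

The number of accepted lifts at $v$ is at most $D_v$, so we may take
expectations in Lemma~\ref{local}. With \eqref{rows}, this gives
\begin{equation}\label{lifts}
\EE|\LL|=(q+o(1))M,\qquad
\EE\sum_{\ell\in\LL}\log\omega(s_\ell)\geq-(k+o(1))M.
\end{equation}

Hypothesis \eqref{hyp} enters only through the next lemma. Put
$$g_i(\beta)=\frac{1-e^{-t_i\beta}}{1-e^{-t_i}}=1-\frac{G_i'(1-\beta)}{t_i}.$$
For $B\in[0,1]$, let $\beta_i\in[0,1]$ be the unique solution of
$\beta_ig_i(\beta_i)=B$, and define
$$\Psi(B)=B-1+\sum_i\Bigl(\frac{G_i(1-\beta_i)}{t_i}+\beta_i-B\Bigr).$$

\begin{lemma}\label{convex}
One has $\Psi\leq\sum_i\kappa_i/t_i$ on $[0,1]$, and
$\sum_i\kappa_i/(1+\kappa_i)<1$.
\end{lemma}

\begin{proof}
Since $\beta g_i'(\beta)/g_i(\beta)=\kappa(t_i\beta)$, differentiation gives
$$\Psi'(B)=1-\sum_i\frac{\kappa(t_i\beta_i)}{1+\kappa(t_i\beta_i)}
\qquad(0<B\leq1).$$
The $\beta_i$ increase with $B$ and $\kappa$ decreases, so $\Psi$ is strictly
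convex. We have $\Psi(0)=\sum_i1/t_i-1$ and $\Psi(1)=\sum_i\kappa_i/t_i$, so
\eqref{hyp} says that $\Psi(0)\leq\Psi(1)$. Therefore $\Psi\leq\Psi(1)$ and
$\Psi'(1)>0$.
\end{proof}

Let $V_0=\{v:D_v=0\}$. These rows meet no column of $F$, and they account for
nearly all of its deficiency in rank.

\begin{lemma}\label{core-rank}
$\EE\rank F\geq|V|-\EE|V_0|-(\eps_\tau+o(1))M$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\RR^V$ onto the vectors orthogonal
to the columns in $F$. Then $|V|-\rank F=\sum_v\Pi_{vv}$, and $1/\Pi_{vv}$ is
the infimum of $\|\xi\|^2$ over such vectors $\xi$ with $\xi_v=1$.

Suppose that the first $h$ generations of lifts about $v$ form a tree. Keeping
only their constraints can only lower the infimum, so $\Pi_{vv}\leq X_v$, where
$1/X_v$ is the minimum on this tree. The minimum of $\sum_j\xi_j^2/X_j$ subject
to $\sum_j\pm\xi_j=1$ is $1/\sum_jX_j$. Hence $X_v$ is computed by setting
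$X=1$ on the last generation of rows and using
\begin{equation}\label{recursion}
X_w=\Bigl(1+\sum_{\ell\text{ child of }w}\frac1{Y_\ell}\Bigr)^{-1},\qquad
Y_\ell=\sum_{w'\text{ child of }\ell}X_{w'}.
\end{equation}
On the tree of Lemma~\ref{local} these values decrease with $h$. Their limits
satisfy \eqref{recursion}, with $1/0=\infty$ and $1/\infty=0$. Let $X^{(i)}$ be
the limit at a root of type $i$. By Lemma~\ref{local} and \eqref{rows},
\begin{equation}\label{limsup}
\limsup\frac{|V|-\EE\rank F}{M}\leq\sum_i\frac{\EE X^{(i)}}{t_i}.
\end{equation}

Let $X'_1,\ldots,X'_k$ be independent, with $X_i'$ distributed as the limit at
a non-root row of type $i$. Put
$$z_i=\Pr(X'_i=0),\qquad \beta_i=\prod_{j\neq i}z_j,\qquad B=\prod_jz_j,
\qquad Y_i'=\sum_{j\neq i}X'_j.$$
A row has $X_w>0$ exactly when none of its children has $Y_\ell=0$. Therefore
$z_i=g_i(q\beta_i)$ and $\Pr(X^{(i)}>0)=G_i(1-q\beta_i)$. When $X_w>0$,
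\eqref{recursion} gives $X_w=1-\sum_\ell X_w/Y_\ell$. Singling out one child of
the root size-biases its number of stubs, so
$$\EE X^{(i)}=G_i(1-q\beta_i)-qt_i\,
\EE\Bigl[\frac{X_i'}{X_i'+Y_i'}\,;\ X_i'>0,\ Y_i'>0\Bigr].$$
The expectations on the right sum over $i$ to the probability that at least
two of the $X_j'$ are positive. Thus
$$\sum_i\frac{\EE X^{(i)}}{t_i}=\sum_i\frac{G_i(1-q\beta_i)}{t_i}
-q\Bigl(1-B-\sum_i(\beta_i-B)\Bigr).$$
As $\tau\to\infty$ we have $q\to1$. At any limit point of $(z_1,\ldots,z_k)$ we
then have $\beta_ig_i(\beta_i)=B$, and the right side becomes $\Psi(B)$. By
Lemma~\ref{convex}, the bound in \eqref{limsup} is at most
$\sum_i\kappa_i/t_i+\eps_\tau$. Finally,
$\EE|V_0|=M(\sum_i\kappa_i/t_i+o(1))$ by \eqref{rows}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let each $v\in V_0$ independently choose a uniformly random column $f_v\ni v$.
Draw an arrow $v\to w$ for every $w\in V_0\setminus\{v\}$ that lies in $f_v$.
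Let $C$ be the set of rows on directed cycles, and put
$$S=F\cup\{f_v:v\in V_0\setminus C\}.$$

\smallskip\noindent{\it Cycles are rare.}
Let $J$ be the $k\times k$ matrix with $J_{ij}=\kappa_j$ for $j\neq i$ and
$J_{ii}=0$. By Lemma~\ref{convex}, $J$ strictly decreases each coordinate of
the positive vector $(1/(1+\kappa_i))_i$, so its spectral radius is less than
$1$. The expected number of self-avoiding directed paths of length $h$ from a
row of type $i$ is at most the $i^{th}$ row sum of $J^h$. These numbers have a
bounded sum over $h$. The last row of such a path points back to the first
with probability $O(\theta)$, since two rows share at most one column. Hence
$\Pr(v\in C)=O(\theta)$.

\smallskip\noindent{\it Size and rank.}
The columns $f_v$ with $v\in V_0\setminus C$ are distinct, since a repetition
would give a $2$-cycle. On the rows $V_0\setminus C$, suitably ordered, they
form a triangular matrix with nonzero diagonal. The columns of $F$ vanish on
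these rows. So $\rank S=\rank F+|V_0\setminus C|$, and Lemma~\ref{core-rank}
gives \eqref{rank} up to an error $\eps_\tau M$. The expected number of pairs
of candidates on a given column is $O(\theta^2)$, so
$\EE(|\LL|-|F|)=O(\theta M)$. With \eqref{lifts}, this gives \eqref{size} up to
an error $\eps_\tau M$.

\smallskip\noindent{\it Entropy of the choices.}
Let $\Omega=(D,\LL,(f_v)_{v\in V_0})$. Then
\begin{equation}\label{H-Omega}
H(\Omega)=\sum_vH(D_v)+H(\LL\mid D)+\sum_v\kappa(t_v)\log d_v.
\end{equation}
Condition on $D$. At any time, each lift with no used stub is accepted at rate
$1/L$. Let $\Lambda$ be the integral over $[0,\tau]$ of the total acceptance
rate, so that $\EE\Lambda=\EE|\LL|$. The pair $(\LL,(s_\ell))$ has density
$L^{-|\LL|}e^{-\Lambda}$. Its relative entropy with respect to the
subprobability density $\Pr(\LL\mid D)\prod_\ell\omega(s_\ell)$ is nonnegative.
By \eqref{lifts}, this gives
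\begin{equation}\label{H-L}
H(\LL\mid D)\geq(1+\log L)\,\EE|\LL|-(k+o(1))M.
\end{equation}

\smallskip\noindent{\it Recovering the choices from $S$.}
Let $\Sigma$ record the following data:
\begin{itemize}
\item for each row, the number of its unused stubs;
\item for each column, the number of its accepted lifts beyond the first;
\item the set $C$, and the columns $f_v$ for $v\in C$.
\end{itemize}
A nonnegative integer variable of mean $a$ has entropy at most
$(1+a)\log(1+a)-a\log a$. The numbers in the first item have mean
$t_v(1-q)+o(1)$, and those in the second have mean $O(\theta^2)$. The third
item has entropy $O(\theta\log(1/\theta))$ per row. Hence
$H(\Sigma)\leq(\eps_\tau+o(1))M$.

Call a row {\it ordinary} if it is not in $C$, has no unused stub, and lies in
no column with more than one accepted lift. This property can be read from
$\Sigma$. All rows of $V_0\setminus C$ are ordinary, and every other ordinary
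row lies in at least two columns of $F$.

Starting from $S$, repeatedly pick an ordinary row that lies in exactly one
remaining column, and delete that column. By induction, the row picked is some
$v\in V_0\setminus C$ and the column deleted is $f_v$. The arrows on
$V_0\setminus C$ have no cycles, so the process stops only when all these
columns are gone. Thus $(S,\Sigma)$ determines $F$ and every $f_v$. It then
determines the number of accepted lifts of each column, and hence $D$.

Only the assignment of stubs remains, and there are at most $\prod_vD_v!$
possibilities. Therefore
\begin{equation}\label{H-S}
H(S)\geq H(\Omega)-\sum_v\EE\log D_v!-(\eps_\tau+o(1))M.
\end{equation}
From the definition of $G_i$,
$$H(D_v)-\EE\log D_v!=\log(e^{t_v}-1)-(t_v+\kappa(t_v))\log t_v.$$
Also $\log d_v=\log(t_v/\theta)+o(1)$ and
$\log L=\log(1/\theta)+\sum_i\log t_i$. Combining
\eqref{H-Omega}--\eqref{H-S} with \eqref{rows} and \eqref{lifts}, we obtain
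$$H(S)\geq\bigl(\EE|\LL|+\EE|V_0|\bigr)\log\frac1\theta
+M\Bigl(1-k+\sum_i\frac{\log(e^{t_i}-1)}{t_i}-\eps_\tau-o(1)\Bigr).$$
Since $|S|\leq|\LL|+|V_0|$, this is \eqref{entropy} up to an error
$\eps_\tau M$. Letting $\tau\to\infty$ slowly enough along the sequence removes
all three errors.
\end{proof}

\section{The case of the complete complex}\label{simplex}

\begin{proof}[Proof of Theorem~\ref{hypertrees}]
Put $k=d+1\geq3$ and $\rho=\binom{N-1}d$, and let $b$ be the number of
$d$-hypertrees. The top boundary matrix is an $(N-d,\ldots,N-d)$-matrix of rank
$\rho$, with $|E|=\rho N/k$ and $|V|=\binom Nd\sim\rho$. Its matroid has a
transitive automorphism group.

The logarithmic derivative of $e^{t/k}(1-e^{-t})/t$ is $1/k-(1-\kappa(t))/t$.
This is negative near $0$ and positive for large $t$. So $c_k$ is attained at
some $t>0$ with $k(1-\kappa(t))=t$. Put $\theta=t/N$.

Applying Lemma~\ref{one-row} to a basis of the row space chosen from among the
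rows gives
$$b\,\theta^\rho(1-\theta)^{|E|-\rho}\leq\bigl(1-(1-\theta)^{N-d}\bigr)^\rho,$$
that is, $b^{1/\rho}\leq(c_k+o(1))N$.

Conversely, \eqref{hyp} holds with equality for $t_1=\cdots=t_k=t$, and
$M=\rho t/k$. Proposition~\ref{key} supplies a random set $S$ whose expected
size and expected rank are both $(1+o(1))\rho$, with
$$H(S)\geq\EE|S|\log(N/t)+\rho\bigl(t/k+\log(1-e^{-t})-o(1)\bigr).$$
By Lemma~\ref{repair},
$$\log b\geq H(S)-(\EE|S|-\rho)\log(N/k)-o(\rho)\geq\rho\log(c_kN)-o(\rho).
\qedhere$$
\end{proof}

\end{document}
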